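\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\zn{{\mathbb Z^n}}
\def\vz{\varphi}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\cs{{\mathcal S}}
\def\cf{{\mathcal F}}
\def\ce{{\mathcal E}}
\def\cd{{\mathcal D}}
\def\wh{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Lusin Area Function Characterizations of Musielak-Orlicz Hardy Spaces: Necessary and Sufficient Conditions on the Kernel
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 42B25; Secondary: 42B30, 42B15, 46E30.
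\endgraf{\it Key words and phrases}. Musielak-Orlicz Hardy space, Lusin area function, rough kernel, testing condition, Wiener's lemma.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad
Let $\vz$ be a growth function and $H_\vz(\rn)$ the associated Musielak-Orlicz Hardy space. Hou, Yang and Yang characterized this space by the Lusin area function $S_\phi$ of a normalized radial Schwartz kernel $\phi$ with vanishing moments. Here $\phi$ is only assumed to be a tempered distribution. We prove that $S_\phi$ characterizes $H_\vz(\rn)$ if and only if $\phi$ is non-degenerate and, for one fixed test function $\eta$, the function $S_\phi\eta$ satisfies a size condition. For $H^p(\rn)$ this condition is $S_\phi\eta\in L^p(\rn)$. The criterion holds for every growth function if $\phi$ is radial or $n=1$, and for every kernel if $\vz$ has an upper type less than $1$. It fails for non-radial kernels on $H^1(\rn)$ with $n\ge2$, where we show that boundedness and non-degeneracy are necessary and sufficient. As an application, we find the exact smoothness required of a compactly supported kernel.}
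\end{minipage}
\end{center}

\section{Introduction}

Since the work of Fefferman and Stein \cite{fs}, square functions have been among the basic descriptions of the Hardy spaces $H^p(\rn)$. The Lusin area function with kernel $\phi$ is
\begin{equation}\label{S}
S_\phi f(x):=\left\{\int_0^\infty\int_{|y-x|<t}|\phi_t*f(y)|^2\,\frac{dy\,dt}{t^{n+1}}\right\}^{1/2},\qquad \phi_t:=t^{-n}\phi(\cdot/t).
\end{equation}
Originally $\phi$ was a derivative of the Poisson kernel. Square functions with more general kernels were studied by Folland and Stein \cite{fos}, Uchiyama \cite{u}, and Bui, Paluszy\'nski and Taibleson \cite{bpt}, among others.

Ky \cite{k} introduced the Musielak-Orlicz Hardy spaces $H_\vz$, which contain the weighted and the Orlicz Hardy spaces as special cases. Hou, Yang and Yang \cite[Theorem 4.13]{hyy} characterized them by molecules and by $S_\phi$, where $\phi$ is a real radial Schwartz function with enough vanishing moments and $\int_0^\infty|\wh\phi(t\xi)|^2\,dt/t=1$. Sawano, Ho, Yang and Yang \cite{shyy} carried the theory over to ball quasi-Banach function spaces. In that setting Chang, Wang, Yang and Zhang \cite{cwyz} allowed every Schwartz kernel of mean zero whose Fourier transform vanishes identically on no ray from the origin. For kernels outside the Schwartz class, sufficient conditions of smoothness and decay were given on classical and weighted spaces by Bui and Candy \cite{bc} and Sato \cite{s1,s2}. Upper estimates for Marcinkiewicz integrals on $H_\vz$ can be found in \cite{llql}.

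The purpose of this article is to replace such hypotheses by a necessary and sufficient condition. Fix any radial $\eta\ne0$ with $\wh\eta\in C_c^\infty(\rn\setminus\{0\})$, and let $\phi$ be a tempered distribution. Assume either that $\phi$ is radial or $n=1$, or that $\vz$ has an upper type less than $1$. We prove that
$$\|S_\phi f\|_{L^\vz}\sim\|f\|_{H_\vz}\quad\Longleftrightarrow\quad
\phi\ \text{is non-degenerate and}\ S_\phi\eta\ \text{is $\vz$-admissible}$$
(see Theorem \ref{main} below). Non-degeneracy means that $S_\phi$ is bounded below on $L^2$. Admissibility is a size condition tested on single cubes, which for $H^p$ says that $S_\phi\eta\in L^p$. In particular, the problem is solved for all radial kernels and all growth functions, which is the setting of \cite{hyy}. To our knowledge, the criterion is new even for $H^p$. The molecular part of \cite[Theorem 4.13]{hyy} is used here and is not changed.

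The article is arranged in the following way. Section \ref{s2} introduces admissible functions and proves a Wiener lemma for them. Section \ref{s3} contains the stopping time and tent space estimates. In Section \ref{s4} we prove the criterion and, for radial kernels or $n=1$, deduce a characterization of $H_\vz$ within the space of all tempered distributions (see Theorem \ref{dist} below).

In Section \ref{s5} we make the criterion explicit for compactly supported kernels. For example, a nonzero compactly supported radial kernel characterizes $H^p$, $p\in(0,1]$, exactly when it has mean zero and lies in the Besov space $B^{n(1/p-1)}_{2,p}$. We then show that our assumption cannot be dropped: on $H^1$ with $n\ge2$, the criterion fails for a non-radial kernel. On $H^1$ we prove instead that, for any non-degenerate kernel, the upper estimate implies the lower one (see Theorem \ref{h1} below). For non-radial kernels, $n\ge2$, and a general $\vz$ with no upper type less than $1$, we do not obtain a characterization.

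The proofs rest on the fact that $S_\phi$ commutes with all dilations, which forces $S_\phi\eta$ to be spread along rays. This produces a geometric gain when frequencies are summed, and also in convolution powers. Several tools are borrowed. Testing on one function is known for radial multipliers of $L^p$ from Heo, Nazarov and Seeger \cite{hns}. Lemma \ref{adm} adapts the exhaustion and randomization arguments of factorization theory \cite{ni,p}, and Lemma \ref{stop} is the usual stopping time argument of \cite{cms,fj}. Reducing a lower estimate to the inversion of a homogeneous multiplier, and smoothing that multiplier by rotations, are ideas of H\"ormander \cite{h}, developed by Sato \cite{s1}. The series used for the inversion is Newman's \cite{ne}.

We end with some notation. A cube is a set $Q=x_Q+\ell_Q[0,1)^n$, and $CQ$ is its concentric dilate. The partition of $Q$ into cubes of side $2^{-j}\ell_Q$ is $\cd_j(Q)$. For a function $g$, let $g_Q:=g((\cdot-x_Q)/\ell_Q)$; as usual, $\chi_E$ is the characteristic function of $E$. We write $\br x:=1+|x|$, $\wh f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$, and $\mu(D)$ for the Fourier multiplier with symbol $\mu$. The space $\cs_0$ consists of all $f$ with $\wh f\in C_c^\infty(\rn\setminus\{0\})$. Norms in Hilbert spaces are denoted by $|\cdot|$. The letter $N$ is a sufficiently large exponent. Constants implied by $\ls$ and $\sim$ may depend on $n$, $\vz$, the kernel and the fixed auxiliary functions.

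\section{Growth functions and admissible functions\label{s2}}

In this section we recall growth functions and study the size condition which appears in the main theorem.

\begin{definition}[\cite{k}]
A function $\vz:\rn\times[0,\infty)\to[0,\infty)$ is a \emph{growth function} if
\begin{enumerate}
\item[(i)] $\vz(x,\cdot)$ is nondecreasing, vanishes exactly at $0$ and tends to infinity;
\item[(ii)] for some $q<\infty$, the functions $\vz(\cdot,t)$, $t>0$, are $A_q$ weights with uniformly bounded constants;
\item[(iii)] $\vz$ has a lower type $p_0\in(0,1]$ and upper type $1$.
\end{enumerate}
Here \emph{lower} (resp. \emph{upper}) \emph{type} $p$ means that $\vz(x,st)\le Cs^p\vz(x,t)$ for all $x$, $t$ and all $s\le1$ (resp. $s\ge1$).
\end{definition}

From now on, $\vz$ is a growth function and $I\in(0,1]$ is one of its upper types. Let $\vz(E,t):=\int_E\vz(x,t)\,dx$,
$$\rho(g):=\int_\rn\vz(x,|g(x)|)\,dx,\qquad \|g\|_\vz:=\inf\{\lambda>0:\ \rho(g/\lambda)\le1\},$$
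and $L^\vz:=\{g:\|g\|_\vz<\infty\}$. For a countable family of cubes $Q_i$ and numbers $\tau_i>0$, let
$$\Lambda(Q_i,\tau_i):=\inf\Big\{\lambda>0:\ \sum_i\vz(Q_i,\tau_i/\lambda)\le1\Big\}.$$

We use the following standard facts freely (see \cite{k} and \cite[Lemmas 2.3 and 2.4]{hyy}). One has $\vz(x,\sum t_j)\ls\sum\vz(x,t_j)$, and $\rho(g)\ls1$ if and only if $\|g\|_\vz\ls1$. The function $\vz$ is equivalent to one that is continuous in $t$, so the usual convergence theorems apply to $\rho$ up to constants. Uniformly in $t$, we have $\vz(\lambda Q,t)\ls\lambda^{nq}\vz(Q,t)$ for $\lambda\ge1$, and $\vz(Q,t)\ls\vz(E,t)$ if $E\subset Q$ and $|E|\gs|Q|$. Moreover, $\vz(\cdot,t)$ satisfies a uniform reverse H\"older inequality of order $r'$ for some $r\in(2,\infty)$, which we fix. The lower type gives
\begin{equation}\label{tri}
\Big\|\sum_k|g_k|\Big\|_\vz^{p_0}\ls\sum_k\|g_k\|_\vz^{p_0},\qquad
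\sum_{k\in\mathbb Z}\vz(\{|g|>2^k\},2^k)\ls\rho(g).
\end{equation}
From $\vz(x,|b|)\ls(1+|b|/\tau)\vz(x,\tau)$ and the reverse H\"older inequality, we get
\begin{equation}\label{loc}
\Big\|\sum_i|b_i|\Big\|_\vz\ls\Lambda(Q_i,\tau_i)\quad\text{if}\quad
\operatorname{supp}b_i\subset CQ_i,\quad\|b_i\|_{L^r}\le\tau_i|Q_i|^{1/r}.
\end{equation}

\begin{definition}
A measurable $\omega:\rn\to[0,\infty]$ is \emph{$\vz$-admissible}, or simply \emph{admissible}, if there are $C>0$ and $0\le h\in L^\vz$ such that
\begin{equation}\label{test}
\int_{\{\tau\omega_Q>h\}}\vz(x,\tau\omega_Q(x))\,dx\le C\vz(Q,\tau)
\end{equation}
for every cube $Q$ and every $\tau>0$ with $\vz(Q,\tau)\le1$.
\end{definition}

\begin{lemma}\label{adm}
Let $u\in(I,\infty)$. The following are equivalent:

{\rm(i)} $\omega$ is admissible;

{\rm(ii)} $\|\sup_i\tau_i\omega_{Q_i}\|_\vz\ls\Lambda(Q_i,\tau_i)$ for all families;

{\rm(iii)} $\|\{\sum_i(\tau_i\omega_{Q_i})^u\}^{1/u}\|_\vz\ls\Lambda(Q_i,\tau_i)$ for all families.
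\end{lemma}

\begin{proof}
It suffices to consider finite families $\cf$. Put $c(\cf):=\sum\vz(Q_i,\tau_i)$ and $g_\cf:=\max\tau_i\omega_{Q_i}$. If (i) holds and $c(\cf)\le1$, then $\rho(g_\cf)\le\rho(h)+C$, which gives (ii). Clearly (iii) also implies (ii).

Assume (ii). Choose $C_1$ such that $\rho(g_\cf)\le C_1$ whenever $c(\cf)\le2$, and $A>1$ such that $\vz(x,t/A)\le\vz(x,t)/2$. Call $\cf$ good if $c(\cf)\le1$ and $\rho(g_\cf)\ge C_1c(\cf)$. Suppose that $\cf$ is good and that a pair $(Q,\tau)$ of cost $\vz(Q,\tau)\le1$ violates \eqref{test} with $C=2C_1$ and $h=Ag_\cf$. Adding this pair increases $\rho(g_\cf)$ by at least $C_1\vz(Q,\tau)$. The new family $\cf'$ has $c(\cf')\le2$, so $C_1c(\cf')\le\rho(g_{\cf'})\le C_1$, and $\cf'$ is good.

Start from the empty family and keep adding violating pairs, each time with cost at least half the supremum of the available costs. If the process stops, (i) holds. Otherwise these suprema tend to $0$, since the total cost is at most $1$, and the functions $Ag_\cf$ increase to some $h\in L^\vz$. A pair violating \eqref{test} for this $h$ and $C=2C_1$ would have been available at every step, which is impossible. This proves (i).

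To prove (iii), take independent random variables $X_i$ with $\mathbb P(X_i\le s)=\exp(-s^{-u})$, $s>0$. Then $\mathbb EX_i^I<\infty$ and, for $a_i\ge0$,
\begin{equation}\label{law}
\max_ia_iX_i\quad\text{has the law of}\quad\Big(\sum_ia_i^u\Big)^{1/u}X_1.
\end{equation}
If $c(\cf)\le1$, then $\mathbb E\sum\vz(Q_i,\tau_iX_i)\ls1$. By (ii), $\rho(\max\tau_iX_i\omega_{Q_i})\ls1$ on an event $E$ of probability at least $3/4$. For each $x$, \eqref{law} shows that this maximum is at least $\{\sum(\tau_i\omega_{Q_i}(x))^u\}^{1/u}$ with probability $1-e^{-1}>1/2$. Integrating over $E$ and using Fubini's theorem, we obtain (iii).
\end{proof}

\begin{remark}\label{rem}
(i) For $\vz(x,t)=w(x)t^p$, admissibility means that $\int(\omega_Q)^pw\ls w(Q)$ for all $Q$. For $\vz(x,t)=\Phi(t)$, it means that $\int\Phi(\tau\omega)\ls\Phi(\tau)$ for all $\tau$. Indeed, these conditions give \eqref{test} with $h=0$, and they follow from Lemma \ref{adm}(ii) for a single pair with $\vz(Q,\tau)=1$.

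(ii) If $\omega$ is admissible, so is $\omega(\lambda\cdot+y)$. By doubling, the constant in Lemma \ref{adm}(ii) grows at most polynomially in $y$ for fixed $\lambda>0$. Hence, by \eqref{tri}, $\sum_{k\in\zn}\br k^{-N}\omega(\lambda\cdot+ck)$ is admissible for each $c>0$. In particular, $\br\cdot^{-N}$ is admissible.
\end{remark}

For $A>1$, let
$$\omega^{[A]}(x):=\sup\{\omega(\lambda x+y):\ A^{-1}<\lambda<A,\ |y|<A\}.$$
We call $\omega$ \emph{strongly admissible} if every $\omega^{[A]}$ is admissible. Each $\omega^{[A]}$ is then strongly admissible as well. Below, $A$ is always a sufficiently large constant.

\begin{lemma}\label{gain}
Let $I<u<1$, $\delta:=1/u-1$, and let $\omega$ be strongly admissible.

{\rm(i)} One has $\sum_{k\in\zn}\sup_{k+[0,1)^n}\omega^u<\infty$ and $\int_{|z|>L}\omega\ls L^{-\delta}$ for $L\ge1$.

{\rm(ii)} Fix $c>0$ and put $\omega^{(j)}:=\omega\chi_{\{\br\cdot\ge c2^j\}}$. Then, for all $j\ge0$ and all families,
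$$\Big\|\sum_i\tau_i\sum_{Q\in\cd_j(R_i)}\omega^{(j)}_Q\Big\|_\vz\ls2^{-j\delta}\Lambda(R_i,\tau_i).$$
\end{lemma}

\begin{proof}
Let $W:=\omega^{[A]}$. Suppose that $L\ge1$ and $\br v\gs L$. The segment which starts at $v$, points away from the origin and has length $\min\{|v|,L\}$ passes within distance $\sqrt n$ of $\gs L$ points of $v+\zn$. At each of these points $W\ge\omega(v)$. Thus
\begin{equation}\label{seg}
\omega(v)^u\ls L^{-1}\sum_{|k|\le CL}W(v+k)^u.
\end{equation}

Apply Lemma \ref{adm}(iii) to $W$ and the dyadic cubes of side $2^{-j}$ in $[-2,2)^n$, with all $\tau_i=1$. On $[0,1)^n$ we have
$$\sum_Q(W_Q)^u\ge\sum_{|k|\le2^{j-1}}\sup_{k+[0,1)^n}\omega^u.$$
Letting $j\to\infty$ proves the first claim of (i). This claim also holds for $W$, so \eqref{seg} gives $\omega(v)^u\ls\br v^{-1}$. Writing $\omega=\omega^{1-u}\omega^u$, we get the second claim.

For (ii), use $\sum a_k\le(\max a_k)^{1-u}\sum a_k^u$ and \eqref{seg} with $L=2^j$. This gives
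$$\sum_{Q\in\cd_j(R_i)}\omega_Q^{(j)}\ls2^{-j\delta}\Big\{\sum_Q(W_Q)^u\Big\}^{1/u},$$
where the last sum runs over disjoint cubes of side $2^{-j}\ell_{R_i}$ in $CR_i$. Now sum in $i$, and use $u<1$, Lemma \ref{adm}(iii) and doubling.
\end{proof}

The next result is a Wiener lemma. The tails of an admissible function need not have small constants in Lemma \ref{adm}(ii), so we work with their $(n+1)$-fold convolution powers.

\begin{lemma}\label{wiener}
Let $I<1$ and let $\omega$ be strongly admissible. Suppose that $M(\xi)=\sum_{k\in\zn}a(k)e^{-ik\cdot\xi}$ has no zeros and $|a(k)|\le\omega(k)$. Then $1/M=\sum b(k)e^{-ik\cdot\xi}$, where $\sum_k|b(k)|\br{\cdot-k}^{-N}$ is admissible.
\end{lemma}

\begin{proof}
Fix $u$ and $\delta$ as in Lemma \ref{gain}. Identify a sequence $a$ with the function equal to $a(k)$ on $k+[0,1)^n$. Let $[a]$ be the least constant such that
$$\Big\|\Big\{\sum_\nu g_\nu^u|a_{Q_\nu}|^u\Big\}^{1/u}\Big\|_\vz\le[a]\,\Big\|\Big\{\sum_\nu g_\nu^u\chi_{Q_\nu}\Big\}^{1/u}\Big\|_\vz$$
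for all countable families of cubes $Q_\nu$ and numbers $g_\nu\ge0$. Applying this to the cubes $Q_\nu+k\ell_{Q_\nu}$ and the numbers $g_\nu|a'(k)|$, we find that
\begin{equation}\label{alg}
[\,|a|*|a'|\,]\le[(|a|^u*|a'|^u)^{1/u}]\le[a][a'].
\end{equation}

\textbf{Step I.} \emph{The restriction to $\zn$ of any strongly admissible function has finite $[\,\cdot\,]$.}
It suffices to show, for strongly admissible $\omega$ and finite families, that
\begin{equation}\label{sup}
\|\max g_\nu\omega_{Q_\nu}\|_\vz\ls\|\max g_\nu\chi_{Q_\nu}\|_\vz.
\end{equation}
Indeed, we may then replace $g_\nu$ by $g_\nu X_\nu$, use \eqref{law} on both sides, and argue as at the end of the proof of Lemma \ref{adm}.

Replacing each $Q_\nu$ by a dyadic subcube of comparable size, and $\omega$ by $\omega^{[A]}$, we may assume that the cubes are dyadic. For each $k\in\mathbb Z$, take the maximal cubes among those with $2^k<g_\nu\le2^{k+1}$ and attach to them the number $2^{k+1}$. By \eqref{tri}, the resulting family satisfies $\Lambda(R_i,\tau_i)\ls\|\max g_\nu\chi_{Q_\nu}\|_\vz$. Since $\omega$ is bounded,
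$$\max g_\nu\omega_{Q_\nu}\ls\sum_i\tau_i\chi_{CR_i}+\sum_{j\ge0}\sum_i\tau_i\sum_{Q\in\cd_j(R_i)}\omega_Q^{(j)}.$$
So \eqref{sup} follows from \eqref{loc}, Lemma \ref{gain}(ii) and \eqref{tri}.

\textbf{Step II.} \emph{If $a_1:=a\chi_{\{|k|>L\}}$, then $[a_1^{*(n+1)}]\ls L^{-\delta}$.}
Let $W$ be the restriction of $\omega^{[A]}$ to $\zn$ and $B:=\{(W^u)^{*(n+1)}\}^{1/u}$. Then $[B]<\infty$ by Step I and \eqref{alg}. Fix $z\in\zn$. Let $\prod_{i=0}^n|a_1(v_i)|$, with $\sum v_i=z$, be the largest term of $|a_1|^{*(n+1)}(z)$; we may assume that it is not zero.

There is a real linear relation $\sum c_iv_i=0$ with $\max|c_i|=1$. For $|s|\le1/2$, the vectors $(1+sc_i)v_i$ have sum $z$. Round $n$ of them to lattice points and adjust the last one. This gives $v_i'\in\zn$ with $\sum v_i'=z$ and $|v_i'-(1+sc_i)v_i|\le n^{3/2}$, so that $W(v_i')\ge\omega(v_i)$. Since all $|v_i|>L$, varying $s$ produces $\gs L$ different tuples. Hence the largest term is $\ls L^{-1/u}B(z)$, and
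$$|a_1|^{*(n+1)}\ls(L^{-1/u}B)^{1-u}B^u=L^{-\delta}B.$$

\textbf{Step III.} We may assume that $|M|\ge2$. Let $M_1$ have the coefficients $a_1$, and let $M_0:=M-M_1$, a trigonometric polynomial. Choose $L$ so large that $\sum|a_1|\le1/2$ and $[a_1^{*(n+1)}]\le4^{-n-1}$. Then $|M_0|\ge1$, $[a_1^{*l}]\ls4^{-l}$ and
$$1/M=\sum_{l\ge0}(-M_1)^lM_0^{-l-1}.$$
Integration by parts shows that the coefficients of $M_0^{-l-1}$ are $O((l+1)^N\br k^{-N})$. By Step I and \eqref{alg}, the coefficients $b_l$ of the $l$-th term satisfy $[\,|b_l|*\br\cdot^{-N}]\ls2^{-l}$. By Lemma \ref{adm}(iii) for $\chi_{[0,1)^n}$, the step function $|b_l|*\br\cdot^{-N}$ therefore satisfies Lemma \ref{adm}(ii) with constant $O(2^{-l})$. Summing in $l$ by \eqref{tri} completes the proof.
\end{proof}

\section{Stopping times and Musielak-Orlicz tent spaces\label{s3}}

In the first two lemmas, $\{P_\nu\}$ is a finite family of dyadic cubes, with repetitions allowed, $g_\nu>0$, and $G_u:=\{\sum_\nu g_\nu^u\chi_{P_\nu}\}^{1/u}$.

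\begin{lemma}\label{stop}
Let $u>0$. There are a partition of the indices into sets $\cf_i$, dyadic cubes $R_i$ and numbers $\tau_i$ such that $\Lambda(R_i,\tau_i)\ls\|G_u\|_\vz$, and $P_\nu\subset R_i$ and $g_\nu\le\tau_i$ for $\nu\in\cf_i$. Moreover, for every cube $P$, $s\in(1,\infty)$ and $C\ge1$,
\begin{equation}\label{pack}
\sum_{\nu\in\cf_i,\,P_\nu\subset P}g_\nu^u|P_\nu|\le2\tau_i^u|P|,\qquad
\Big\|\sum_{\nu\in\cf_i}g_\nu^u\chi_{CP_\nu}\Big\|_{L^s}\ls\tau_i^u|R_i|^{1/s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_k:=\{G_u>2^k\}$. The level of $\nu$ is the largest $k$ with $|P_\nu\cap\Omega_k|>|P_\nu|/2$. Group the indices of level $k$ according to the maximal cube $R_i$ of that level which contains $P_\nu$, and put $\tau_i:=2^{k+1}$. These cubes are disjoint for fixed $k$, and $\vz(R_i,t)\ls\vz(R_i\cap\Omega_k,t)$. So the bound for $\Lambda$ follows from \eqref{tri}.

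The sets $E_\nu:=P_\nu\setminus\Omega_{k+1}$ satisfy $|E_\nu|\ge|P_\nu|/2$ and $\sum_{\cf_i}g_\nu^u\chi_{E_\nu}\le\tau_i^u$. This gives $g_\nu\le\tau_i$ and the first inequality in \eqref{pack}. The second follows by duality, since for $h\ge0$
$$\sum_{\cf_i}g_\nu^u\int_{CP_\nu}h\ls\sum_{\cf_i}g_\nu^u\int_{E_\nu}\mathcal Mh\le\tau_i^u\int_{R_i}\mathcal Mh,$$
where $\mathcal M$ is the Hardy-Littlewood maximal operator.
\end{proof}

\begin{lemma}\label{type}
There is $u\in(1,2)$, depending only on $\vz$, with the following property. Let $V_\nu$ be functions with values in a Hilbert space such that $|V_\nu|\ls g_\nu\chi_{CP_\nu}$ and $\|\sum_{\nu\in\ce}V_\nu\|_{L^2}^2\ls\sum_{\nu\in\ce}g_\nu^2|P_\nu|$ for every set $\ce$ of indices. Then $\|\sum_\nu V_\nu\|_\vz\ls\|G_u\|_\vz$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{stop}. For $l\ge0$, let $V^{i,l}$ be the sum of those $V_\nu$ with $\nu\in\cf_i$ and $2^{-l-1}<g_\nu/\tau_i\le2^{-l}$. By \eqref{pack},
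$$\|V^{i,l}\|_{L^2}\ls2^{-l(1-u/2)}\tau_i|R_i|^{1/2},\qquad\|V^{i,l}\|_{L^{2r}}\ls2^{l(u-1)}\tau_i|R_i|^{1/(2r)}.$$
Since $2<r<2r$, H\"older's inequality gives $\|V^{i,l}\|_{L^r}\ls2^{-l\epsilon}\tau_i|R_i|^{1/r}$ with $\epsilon>0$, provided that $u$ is close enough to $1$. Sum in $l$ and use \eqref{loc}.
\end{proof}

The \emph{Musielak-Orlicz Hardy space} $H_\vz$ consists of all $f\in\cs'$ whose grand maximal function $f^*$ belongs to $L^\vz$, and $\|f\|_{H_\vz}:=\|f^*\|_\vz$. It is complete and continuously embedded in $\cs'$ (see \cite{k}), and $\|f\|_\vz\ls\|f\|_{H_\vz}$ for $f\in L^2$. A distribution $f$ \emph{vanishes weakly at infinity} if $f*g_t\to0$ in $\cs'$ as $t\to\infty$ for every $g\in\cs$. No nonzero polynomial does so.

Fix a real radial $\psi\in\cs_0$ with $\int_0^\infty\wh\psi(t\xi)^2dt/t=1$ for $\xi\ne0$. We need the following special cases of \cite[Theorem 4.13]{hyy}.

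\begin{lemma}\label{known}
{\rm(i)} A distribution $f$ belongs to $H_\vz$ if and only if it vanishes weakly at infinity and $S_\psi f\in L^\vz$. In this case $\|f\|_{H_\vz}\sim\|S_\psi f\|_\vz$.

{\rm(ii)} There is $s\in(1,\infty)$ with the following property. If finitely many $\alpha_i\in\cs_0$ satisfy $\|\alpha_i\|_{L^s}\ls|Q_i|^{1/s}$, and $|\alpha_i|\ls(\br\cdot^{-N})_{Q_i}$ outside $2Q_i$, then $\|\sum\tau_i\alpha_i\|_{H_\vz}\ls\Lambda(Q_i,\tau_i)$.
\end{lemma}

For a function $F$ on $\rn\times(0,\infty)$, let $\mathcal AF$ be the right side of \eqref{S} with $F(y,t)$ in place of $\phi_t*f(y)$. The \emph{tent space} $T_\vz$ is the complete space defined by $\|F\|_{T_\vz}:=\|\mathcal AF\|_\vz$. The boxes $Q^+:=Q\times[\sqrt n\ell_Q,2\sqrt n\ell_Q)$, with $Q$ dyadic, tile the half-space. Moreover,
\begin{equation}\label{cQ}
\sum_Qc_Q^2\chi_Q\ls(\mathcal AF)^2\ls\sum_Qc_Q^2\chi_{CQ},\quad\text{where}\quad c_Q^2:=\frac1{|Q|}\iint_{Q^+}|F|^2\frac{dy\,dt}t.
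\end{equation}
In particular $c_Q\ls\|F\|_{T_\vz}/\|\chi_Q\|_\vz$, which grows at most polynomially in $x_Q$ when $\ell_Q$ is fixed. Hence $F\mapsto\iint F\Psi\,dx\,dt/t$ is continuous on $T_\vz$ whenever $\Psi$ decreases rapidly in $x$ and is supported in a compact range of $t$.

\begin{lemma}\label{pi}
Let $\theta\in\cs_0$. The operator $\pi_\theta F:=\int_0^\infty\theta_t*F(\cdot,t)\,dt/t$, defined first for $F\in T_\vz$ supported in finitely many boxes, extends to a bounded operator from $T_\vz$ to $H_\vz$. Moreover, $\cs_0$ is dense in $H_\vz$.
\end{lemma}

\begin{proof}
Such $F$ are dense in $T_\vz$ by dominated convergence, and for them $\pi_\theta F\in\cs_0$. Apply Lemma \ref{stop} with $u=2$ to the nonzero $c_Q$. Let $F_i$ be the restriction of $F$ to the boxes of $\cf_i$ and $\alpha_i:=\pi_\theta F_i/\tau_i$. The classical estimate $\|\pi_\theta F_i\|_{L^s}\ls\|\mathcal AF_i\|_{L^s}$ (see \cite{cms}), together with \eqref{cQ} and \eqref{pack}, gives $\|\alpha_i\|_{L^s}\ls|R_i|^{1/s}$. Since $c_Q\le\tau_i$, outside $2R_i$ we have $|\alpha_i|\ls\sum_{j\ge0}2^{j(n-N)}(\br\cdot^{-N})_{R_i}$. Thus Lemma \ref{known}(ii) gives the boundedness.

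If $f\in H_\vz$, then $f$ and $\pi_\psi(\psi_t*f)$ agree on $\cs_0$. Their difference is a polynomial which vanishes weakly at infinity, so they are equal. This proves the density.
\end{proof}

\section{Lusin area function characterizations of $H_\vz(\rn)$\label{s4}}

For $\phi\in\cs'$ and $f\in\cs_0$, formula \eqref{S} defines $S_\phi f$ with values in $[0,\infty]$.

\begin{definition}
Let $\phi\in\cs'$. We say that $S_\phi$ is \emph{bounded on} $H_\vz$ if $\|S_\phi f\|_\vz\ls\|f\|_{H_\vz}$ for all $f\in\cs_0$, and that it \emph{characterizes} $H_\vz$ if $\|S_\phi f\|_\vz\sim\|f\|_{H_\vz}$ for all $f\in\cs_0$. We call $\phi$ \emph{non-degenerate} if $\|f\|_{L^2}\ls\|S_\phi f\|_{L^2}$ for all $f\in\cs_0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\vz$ be a growth function, $\phi\in\cs'(\rn)$, and let $\eta\in\cs_0$ be radial and nonzero. Assume one of the following:

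{\rm(A)} $\phi$ is radial, or $n=1$;

{\rm(B)} $\vz$ has an upper type $I<1$.

\noindent Then $S_\phi$ is bounded on $H_\vz$ if and only if $S_\phi\eta$ is $\vz$-admissible. It characterizes $H_\vz$ if and only if, in addition, $\phi$ is non-degenerate.
\end{theorem}

The proof requires three lemmas and a proposition. The first lemma uses neither (A) nor (B).

\begin{lemma}\label{nec}
Let $Gf$ denote either $S_\phi f$ or $|\mu(D)f|$, where $\mu$ is bounded and homogeneous of degree zero.

{\rm(i)} If $\|Gf\|_\vz\ls\|f\|_{H_\vz}$ on $\cs_0$, then $G\eta$ is admissible.

{\rm(ii)} Let $G\eta$ be admissible. If $\{\wh g:g\in\mathcal B\}$ is bounded in $C_c^\infty(\rn\setminus\{0\})$, then $\sup_{g\in\mathcal B}Gg$ is strongly admissible.
\end{lemma}

\begin{proof}
Note that $Gf(x)$ is the norm of a vector depending linearly on $f$, and that $G(f(\lambda\cdot+y))=(Gf)(\lambda\cdot+y)$.

(i) Take a finite family with $\Lambda(Q_i,\tau_i)\le1$, and let $f:=\sum\pm\tau_i\eta_{Q_i}$ with independent random signs. By Lemma \ref{known}(ii), $\rho(Gf)\ls1$. For each $x$, we have $Gf(x)\ge\max\tau_i(G\eta)_{Q_i}(x)$ with probability at least $1/2$. Taking expectations gives Lemma \ref{adm}(ii).

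(ii) Choose finitely many dilates $\eta^l$ of $\eta$ such that $E:=\sum_l|\wh{\eta^l}|^2$ is positive on a compact annulus containing the supports of all the $\wh g$. Expand $\wh g\,\overline{\wh{\eta^l}}/E$ in a Fourier series on a large cube. This gives
$$g=\sum_l\sum_{k\in\zn}c_{l,k}\,\eta^l(\cdot+ck)\quad\text{in }\cs,\qquad|c_{l,k}|\ls\br k^{-N},$$
uniformly for $g\in\mathcal B$. By Minkowski's inequality and Remark \ref{rem}(ii), $\sup_{\mathcal B}Gg$ is admissible. Apply this to the set of all $g(\lambda\cdot+y)$ with $g\in\mathcal B$, $A^{-1}<\lambda<A$ and $|y|<A$.
\end{proof}

Assume now that $S_\phi\eta$ is admissible. Let $\mathcal H:=L^2(B(0,1)\times(0,\infty),dy\,dt/t)$ and
$$Tf(x)(y,t):=\phi_t*f(x+ty),\quad\text{so that}\quad|Tf|=S_\phi f.$$
Strongly admissible functions are locally bounded. So, by Lemma \ref{nec}(ii), $\wh f\mapsto Tf(x)$ is continuous from $C_c^\infty(\rn\setminus\{0\})$ to $\mathcal H$. In particular, $Tf$ is smooth, and $T$ commutes with differentiation and integration in parameters. It commutes with translations, and
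\begin{equation}\label{cov}
T(f_\lambda)=U_\lambda(Tf)_\lambda,
\end{equation}
where $U_\lambda v(y,t):=v(y,t/\lambda)$ is unitary on $\mathcal H$. Put
$$K:=T\psi,\quad\psi':=n\psi+x\cdot\nabla\psi,\quad\omega:=S_\phi\psi+S_\phi\psi',\quad W:=\omega^{[A]}.$$
Let $\sum_{m\ge0}\zeta_m=1$ be a standard smooth radial dyadic partition of unity, with $\zeta_0$ supported in $\{|x|\le2\}$ and $\zeta_m$ in $\{2^{m-1}\le|x|\le2^{m+1}\}$ for $m\ge1$. Put
$$K^m:=\zeta_mK,\qquad\omega_m:=\max_{\operatorname{supp}\zeta_m}\omega.$$

In case (A), for a dyadic cube $Q$ with ancestor $Q^{(m)}$ of side $2^m\ell_Q$, define the dyadic cube
$$P_{Q,m}:=Q^{(m)}+3s_m2^m\ell_Qe_1.$$
Here $s_m=1$ if $n\ge2$. If $n=1$, then $s_m=\pm1$ is the sign of a half-line on which the maximum $\omega_m$ is attained.

\begin{lemma}\label{rad}
Assume {\rm(A)} and that $S_\phi\eta$ is admissible. Then, for every dyadic $Q$ and $u>0$,
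\begin{equation}\label{om}
\sum_m\omega_m^u\chi_{P_{Q,m}}\le(W_Q)^u,\qquad\omega_m\ls2^{-mn}.
\end{equation}
Moreover, for every finite sequence $\{a_m\}\subset\mathbb C$ and $\xi\ne0$,
\begin{equation}\label{orth}
\Big|\sum_ma_m\wh{K^m}(\xi)\Big|^2\ls|\xi|^{-n}\sum_m|a_m|^2\omega_m^22^{mn}.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in P_{Q,m}$, then $z:=(x-x_Q)/\ell_Q$ satisfies $2^{m+1}<s_mz_1<2^{m+2}$ and $|z|\sim2^m$. So these cubes are disjoint for fixed $Q$. Also $W(z)\ge\omega_m$, because $\omega$ is radial or by the choice of $s_m$. This proves the first inequality. Next choose $Q\in\cd_m([0,1)^n)$ with
$$\vz(Q,2^{mn})\le2^{-mn}\vz([0,1)^n,2^{mn})\ls1.$$
Then $\|2^{mn}W_Q\|_\vz\ls1$. Since $P_{Q,m}=[0,1)^n\pm3e_1$, we get $2^{mn}\omega_m\ls1$.

Let $\zeta:=\sum a_m\zeta_m$, $Z:=(x\cdot\nabla\zeta)K+\zeta T\psi'$ and $J^\lambda:=\zeta(\cdot/\lambda)T(\psi_\lambda)$. By \eqref{cov},
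$$J^\lambda=U_\lambda(\zeta K)_\lambda,\qquad-\lambda\partial_\lambda J^\lambda=U_\lambda Z_\lambda.$$
The Sobolev inequality on $[1,2]$, applied to $\lambda\mapsto\wh{J^\lambda}(\xi)$, gives
$$|\wh{\zeta K}(\xi)|^2\ls\int_1^2\big\{|\wh{\zeta K}(\lambda\xi)|^2+|\wh Z(\lambda\xi)|^2\big\}\,d\lambda.$$
If $\phi$ is radial, a rotation of $x$ acts on $\zeta K$ and $Z$ as a rotation of the variable $y$ of $\mathcal H$. Hence $|\wh{\zeta K}|$ and $|\wh Z|$ are radial. In this case, and also when $n=1$, polar coordinates and Plancherel's theorem bound the last integral by $C|\xi|^{-n}(\|\zeta K\|_{L^2}^2+\|Z\|_{L^2}^2)$. This implies \eqref{orth}.
\end{proof}

In case (A), \eqref{om} gives $K\in L^2$. In case (B), Lemma \ref{gain}(i) gives $K\in L^1\cap L^2$. So the next lemma applies in both cases.

\begin{lemma}\label{l2}
Let $S_\phi\eta$ be admissible, and assume that {\rm(A)} holds or that $K\in L^1\cap L^2$. Then $\wh\phi\in L^2_{\rm loc}(\rn\setminus\{0\})$ and, after a change of $\wh\phi$ on a null set,
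$$\sigma(\xi):=\int_0^\infty|\wh\phi(t\xi)|^2\frac{dt}t$$
is finite and continuous on $S^{n-1}$. The operator $T$ is bounded on $L^2$, and $\phi$ is non-degenerate if and only if $\sigma$ has no zeros. In that case there is $\theta\in\cs_0$ such that $\mu(\xi):=\int_0^\infty\wh\theta(t\xi)\wh\phi(t\xi)\,dt/t$ is continuous for $\xi\ne0$, $\operatorname{Re}\mu\ge1$, and
\begin{equation}\label{low}
\|\mu(D)f\|_{H_\vz}\ls\|S_\phi f\|_\vz,\qquad f\in\cs_0.
\end{equation}
In case {\rm(A)} one can take $\mu\equiv1$.
\end{lemma}

\begin{proof}
Since $K\in L^2$, we have $\phi_t*\psi\in L^2$ for almost every $t$. So $\wh\phi$ is locally square integrable away from $0$, and $\|S_\phi f\|_{L^2}^2=c_n\int\sigma|\wh f|^2$ on $\cs_0$. We claim that $\xi\mapsto\wh\phi(\cdot\,\xi)$ is continuous from $S^{n-1}$ to $L^2(dt/t)$. In case (A) this map is locally constant. If $K\in L^1$, the claim follows from the continuity of $\wh K$ and the formula
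$$\wh K(\xi)(y,t)=\wh\psi(\xi)e^{ity\cdot\xi}\wh\phi(t\xi).$$
This proves the assertions about $\sigma$ and $T$.

Suppose that $\sigma$ has no zeros. Cover $S^{n-1}$ by finitely many open sets, on the $l$-th of which $\operatorname{Re}\int w_l(t)\wh\phi(t\xi)\,dt/t\ge1$ for some $w_l\in C_c^\infty(0,\infty)$. Take a subordinate smooth partition of unity $\{h_l\}$ and let $\wh\theta(\xi):=\sum h_l(\xi/|\xi|)w_l(|\xi|)$. In case (A) these integrals can be made equal to $1$. Finally, if $S_\phi f\in L^\vz$, then $\mu(D)f=\pi_\theta(\phi_t*f)$, because the truncations to finitely many boxes also converge in $L^2$. So \eqref{low} follows from Lemma \ref{pi}.
\end{proof}

\begin{proposition}\label{upper}
Assume {\rm(A)} or {\rm(B)}, and let $S_\phi\eta$ be admissible. Then $\|Tf\|_\vz\ls\|f\|_{H_\vz}$ for all $f\in L^2\cap H_\vz$.
\end{proposition}

\begin{proof}
\textbf{Step I. Decomposition.} Choose a radial $\kappa\in C_c^\infty(\rn)$ with $\wh\kappa\ge0$, $\wh\kappa(\xi)=O(|\xi|^{2n})$ and $\int_0^\infty\wh\psi(t\xi)^2\wh\kappa(t\xi)\,dt/t=1$. Then $f=\pi_{\psi*\kappa}(\psi_t*f)$ in $L^2$. By Lemma \ref{known}(i), the $L^2$ boundedness of $T$ and Fatou's lemma, it suffices to prove $\|T\pi_{\psi*\kappa}F\|_\vz\ls1$ when $F$ is supported in finitely many boxes and $\|F\|_{T_\vz}\le1$. By \eqref{cov},
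$$T\pi_{\psi*\kappa}F=\sum_Q\sum_{m\ge0}V_{Q,m},\quad
V_{Q,m}(x):=\iint_{Q^+}U_t(K^m*\kappa)_t(x-y)F(y,t)\frac{dy\,dt}t.$$
With $c_Q$ as in \eqref{cQ}, we have
\begin{equation}\label{pt}
|V_{Q,m}|+\ell_Q|\nabla V_{Q,m}|\ls c_Q\big(|K^m|^{[A]}\big)_Q.
\end{equation}
The function $|K^m|^{[A]}$ is at most $\min\{W,\omega_m\}$ and is supported where $\br z\sim2^m$. Hence, by \eqref{om} in case (A) and Lemma \ref{gain}(i) in case (B),
\begin{equation}\label{one}
\sum_{\ell_Q=\ell}\big(|K^m|^{[A]}\big)_Q\ls1\quad\text{uniformly in }\ell\text{ and }m.
\end{equation}

Let $\ce$ be a finite set of pairs $(Q,m)$, and let $F_m$ be the restriction of $F$ to the boxes $Q^+$ with $(Q,m)\in\ce$. The Fourier transform of $\sum_\ce V_{Q,m}$ is
$$\int_0^\infty\wh\kappa(t\xi)\,U_t\sum_m\wh{K^m}(t\xi)\wh{F_m}(\xi,t)\,\frac{dt}t.$$
In case (A), we use \eqref{orth}, the Cauchy-Schwarz inequality and the finiteness of $\int_0^\infty\wh\kappa(t\xi)^2|t\xi|^{-n}dt/t$ to obtain
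\begin{equation}\label{VA}
\Big\|\sum_\ce V_{Q,m}\Big\|_{L^2}^2\ls\sum_\ce(c_Q\omega_m)^2|P_{Q,m}|.
\end{equation}
In case (B), $|\wh{K^m}|\le\|K^m\|_{L^1}\ls2^{-m\delta}$ by Lemma \ref{gain}(i). Thus in both cases there is $\epsilon>0$ such that, for fixed $m$ and any set of cubes $Q$,
\begin{equation}\label{Vm}
\Big\|\sum_QV_{Q,m}\Big\|_{L^2}^2\ls2^{-m\epsilon}\sum_Qc_Q^2|Q|.
\end{equation}

Apply Lemma \ref{stop} with $u=2$ to the nonzero $c_Q$, so that $\sum\vz(R_i,\tau_i)\ls1$. For $Q\in\cf_i\cap\cd_j(R_i)$, call $(Q,m)$ \emph{near} if $m\le j$ and \emph{far} if $m>j$.

\textbf{Step II. The near pairs.} Let $L_{i,m}$ be the sum of $V_{Q,m}$ over those $Q\in\cf_i$ for which $(Q,m)$ is near. It is supported in $CR_i$. By \eqref{Vm} and \eqref{pack},
$$\|L_{i,m}\|_{L^2}^2\ls2^{-m\epsilon}\tau_i^2|R_i|.$$
To estimate its mean oscillation on a cube $P$, we split the sum into three parts. The terms with $2^m\ell_Q\le\ell_P$ which do not vanish on $P$ have $Q\subset CP$. By \eqref{Vm} and \eqref{pack}, their sum has $L^2$ average $\ls\tau_i$ on $P$. By \eqref{pt} and \eqref{one}, the terms with $2^{-m}\ell_P<\ell_Q\le\ell_P$ contribute $\ls m\tau_i$ pointwise, and the sum of the terms with $\ell_Q>\ell_P$ has gradient $\ls\tau_i/\ell_P$.

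Thus $|L_{i,m}|$ has BMO norm $\ls(m+1)\tau_i$. The sharp function theorem of \cite{fs} gives $\|g\|_{L^r}\ls\|g\|_{L^2}^{2/r}\|g\|_{\rm BMO}^{1-2/r}$, and so
$$\|L_{i,m}\|_{L^r}\ls(m+1)2^{-m\epsilon/r}\tau_i|R_i|^{1/r}.$$
Summing in $m$ and using \eqref{loc}, we get $\|\sum_{i,m}L_{i,m}\|_\vz\ls1$.

\textbf{Step III. The far pairs in case (B).} By \eqref{pt} and $c_Q\le\tau_i$, their sum is pointwise
$$\ls\sum_{j\ge0}\sum_i\tau_i\sum_{Q\in\cd_j(R_i)}W^{(j)}_Q.$$
This has bounded quasi-norm by Lemma \ref{gain}(ii) and \eqref{tri}.

\textbf{Step IV. The far pairs in case (A).} By Fatou's lemma we may restrict $m$ to a finite range. By \eqref{pt} and \eqref{VA}, Lemma \ref{type} applies with $g_\nu=c_Q\omega_m$ and $P_\nu=P_{Q,m}$. Let $u>1$ be its exponent and $\tau_{i,j}:=2^{jn/u}\tau_i$. Choose $Q_{i,j}\in\cd_j(R_i)$ such that
$$\vz(Q_{i,j},\tau_{i,j})\le2^{-jn}\vz(R_i,\tau_{i,j})\ls2^{-jn(1-1/u)}\vz(R_i,\tau_i).$$
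Then $\sum_{i,j}\vz(Q_{i,j},\tau_{i,j})\ls1$. For $m>j$, the cube $P_{Q,m}$ is the same for all the $2^{jn}$ cubes $Q\in\cd_j(R_i)$. Therefore, by \eqref{om},
$$G_u^u\le\sum_{i,j}2^{jn}\tau_i^u\sum_{m>j}\omega_m^u\chi_{P_{Q_{i,j},m}}\le\sum_{i,j}(\tau_{i,j}W_{Q_{i,j}})^u.$$
Lemma \ref{adm}(iii) gives $\|G_u\|_\vz\ls1$, which completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The statement on boundedness follows from Lemma \ref{nec}(i) and Proposition \ref{upper}. For the rest of the proof we may thus assume that $S_\phi\eta$ is admissible.

\textbf{Step I. Non-degeneracy is sufficient.} In case (A), the lower estimate is \eqref{low} with $\mu\equiv1$. Assume (B). By \eqref{low} and the upper estimate, $\|\mu(D)f\|_\vz\ls\|f\|_{H_\vz}$ on $\cs_0$. By Lemma \ref{nec}, $|\mu(D)g|$ is strongly admissible for every $g\in\cs_0$.

Take a radial $\eta^0\in\cs_0\setminus\{0\}$ with $\wh{\eta^0}$ supported in $B(0,1)$. Take $g\in\cs_0$ such that $0\le\wh g\le1$, $\wh g$ is supported in $B(0,2)$, and $\wh g=1$ on the support of $\wh{\eta^0}$. Let $M$ be the $2\pi\zn$-periodic function equal to $1-\wh g+\mu\wh g$ on $[-\pi,\pi]^n$. Then $\operatorname{Re}M\ge1$, and the coefficients of $M$ are
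$$a(k)=\chi_{\{0\}}(k)-g(k)+\mu(D)g(k).$$
Lemma \ref{wiener} applies. Since $M=\mu$ on the support of $\wh{\eta^0}$, we have $\mu^{-1}(D)\eta^0=\sum_kb(k)\eta^0(\cdot-k)$.

Let $\phi^1:=\mu^{-1}(D)\psi$. By the homogeneity of $\mu$, $S_{\phi^1}=S_\psi\circ\mu^{-1}(D)$. So
$$S_{\phi^1}\eta^0\ls\sum_k|b(k)|\br{\cdot-k}^{-N},$$
which is admissible. Apply Proposition \ref{upper} to the kernel $\phi^1$ and the function $\mu(D)f\in L^2\cap H_\vz$. Together with \eqref{low}, this gives
$$\|f\|_{H_\vz}\sim\|S_\psi f\|_\vz=\|S_{\phi^1}\mu(D)f\|_\vz\ls\|\mu(D)f\|_{H_\vz}\ls\|S_\phi f\|_\vz.$$

\textbf{Step II. Non-degeneracy is necessary.} Suppose that $\sigma(\xi_0)=0$. In case (A), $\wh\phi$ vanishes on an open cone, so $S_\phi f=0$ for some nonzero $f\in\cs_0$. Assume (B). Take $v\ne0$ with $\wh v\in C_c^\infty(\rn)$, and $g\in\cs_0$ with $\wh g=1$ near $\xi_0$. Then $Tg\in L^1$ and $\wh{Tg}(\xi_0)=0$. For large $j$, the function $f_j(x):=e^{i2^j\xi_0\cdot x}v(x)$ belongs to $\cs_0$ and equals $g_{2^{-j}}*f_j$. Hence
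\begin{equation}\label{wave}
S_\phi f_j(x)=\Big|\int Tg(z)e^{-i\xi_0\cdot z}v(x-2^{-j}z)\,dz\Big|.
\end{equation}
The integral over $|z|\le2^j$ is $O(\br x^{-N})$ and tends to $0$ pointwise, hence in $L^\vz$. With $W$ now denoting $(S_\phi g)^{[A]}$, the remaining integral is
$$\ls\sum_{k\in\zn}\br k^{-N}\sum_{Q\in\cd_j(k+[0,1)^n)}W_Q^{(j)}(x),$$
which tends to $0$ in $L^\vz$ by Lemma \ref{gain}(ii). Since $\|f_j\|_{H_\vz}\gs\|v\|_\vz$, the lower estimate fails.
\end{proof}

In case (A) the characterization extends to all tempered distributions, although $\phi_t*f$ may have no meaning for fixed $t$. Let $\wh\phi\in L^2_{\rm loc}(\rn\setminus\{0\})$. Consider the functions $\Psi(x,t)$ whose Fourier transform in $x$ belongs to $C_c^\infty((\rn\setminus\{0\})\times(0,\infty))$, and define $\Pi\Psi$ by
$$\wh{\Pi\Psi}(\xi):=\int_0^\infty\wh\phi(-t\xi)\wh\Psi(\xi,t)\frac{dt}t.$$
Under (A), the substitution $t\mapsto t/|\xi|$ shows that $\Pi\Psi\in\cs_0$. For $f\in\cs'$ and $F\in T_\vz$, we write $\phi_t*f=F$ and $S_\phi f:=\mathcal AF$ if
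\begin{equation}\label{weak}
\iint F\Psi\,\frac{dx\,dt}t=\langle f,\Pi\Psi\rangle\quad\text{for all such }\Psi.
\end{equation}
There is at most one such $F$. Indeed, if $F\in T_\vz$ annihilates every $\Psi$, then $P:=\int F(\cdot,t)w(t)\,dt$ is a polynomial for each $w\in C_c^\infty(0,\infty)$. For small $c>0$ we have $\int_{B(x,c)}|P|\ls\mathcal AF(x)$. As positive constants are not in $L^\vz$, it follows that $P=0$.

\begin{theorem}\label{dist}
Assume {\rm(A)}. Let $\phi$ be non-degenerate and $S_\phi\eta$ be $\vz$-admissible. Then $f\in\cs'$ belongs to $H_\vz$ if and only if $f$ vanishes weakly at infinity and $\phi_t*f\in T_\vz$. In this case $\|f\|_{H_\vz}\sim\|S_\phi f\|_\vz$.
\end{theorem}

\begin{proof}
Let $f\in H_\vz$, and take $f_k\in\cs_0$ converging to $f$ in $H_\vz$. By Theorem \ref{main}, $\phi_t*f_k$ converges in $T_\vz$ to some $F$ with $\|F\|_{T_\vz}\sim\|f\|_{H_\vz}$, and \eqref{weak} passes to the limit.

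Conversely, assume \eqref{weak}, and take $\theta$ from Lemma \ref{l2} with $\mu\equiv1$. For $g\in\cs_0$, the function $\Psi(\cdot,t):=\theta_t(-\cdot)*g$ satisfies $\Pi\Psi=g$. So $f$ and $\pi_\theta F\in H_\vz$ agree on $\cs_0$, and their difference is a polynomial. If $f$ vanishes weakly at infinity, this polynomial is zero.
\end{proof}

\begin{remark}
By Lemma \ref{l2}, a radial $\phi$ with $S_\phi\eta$ admissible is non-degenerate unless it is a polynomial. If $\phi\in\cs$ has mean zero, then $S_\phi\eta$ decreases rapidly and is admissible for every $\vz$. In that case the ordinary convolution satisfies \eqref{weak} and is the limit $F$ in the last proof. Thus Theorem \ref{dist} contains the Lusin area function characterization in \cite[Theorem 4.13]{hyy}.
\end{remark}

\section{Compactly supported kernels and the space $H^1(\rn)$\label{s5}}

We first compute the testing condition on the weighted space $H^p_w$, which corresponds to $\vz(x,t)=w(x)t^p$.

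\begin{corollary}
Let $p\in(0,1]$, $w\in A_\infty$, and let $\phi$ be a compactly supported distribution, assumed radial if $p=1$ and $n\ge2$. Put $\beta_k:=\{\int_{2^k\le|\xi|<2^{k+1}}|\wh\phi|^2\}^{1/2}$. Then $S_\phi$ characterizes $H^p_w$ if and only if $\wh\phi(0)=0$, $\wh\phi$ vanishes identically on no ray from the origin, and
\begin{equation}\label{besov}
\sup_Q\sum_{k\ge0}(2^{-kn}\beta_k)^p\frac{w(2^kQ)}{w(Q)}<\infty.
\end{equation}
For $w\equiv1$, condition \eqref{besov} says that $\phi\in B^{n(1/p-1)}_{2,p}(\rn)$.
\end{corollary}

\begin{proof}
For $t\le1$ we have $\phi_t*\eta=\wh\phi(0)\eta+O(t)$ in $\cs$. If $\wh\phi(0)\ne0$, then $S_\phi\eta=\infty$ wherever $\eta\ne0$. So assume that $\wh\phi(0)=0$; the range $t\le1$ then contributes $O(\br x^{-N})$ to $S_\phi\eta$. By Plancherel's theorem,
$$\gamma_k^2:=\int_{2^k}^{2^{k+1}}\|\phi_t*\eta\|_{L^2}^2\frac{dt}{t^{n+1}}\sim2^{-2kn}\int|\wh\phi(\xi)|^2\int_{2^k}^{2^{k+1}}|\wh\eta(\xi/t)|^2\frac{dt}t\,d\xi.$$
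By doubling, \eqref{besov} is therefore equivalent to the same condition with $\gamma_k$ in place of $2^{-kn}\beta_k$. For $t\ge1$ and $|y|\ge Ct$ we have $|\phi_t*\eta(y)|\ls|y|^{-N-1}$. Hence
$$S_\phi\eta\ls\br\cdot^{-N}+\sum_{k\ge0}\gamma_k\chi_{B(0,C2^k)}.$$
Conversely, by the pigeonhole principle, there is a ball $B_k\subset B(0,C2^k)$ of radius $2^{k-1}$ on which $\gamma_k\ls S_\phi\eta+2^{-kN}$. The sets $B_k\setminus B(0,2^{k-2})$ have bounded overlap and measure $\sim2^{kn}$. Since $w\in A_\infty$, Remark \ref{rem}(i) shows that $S_\phi\eta$ is admissible if and only if \eqref{besov} holds.

Finally, since $\wh\phi$ is continuous, no change on a null set is needed in Lemma \ref{l2}. So non-degeneracy is the condition on rays, and Theorem \ref{main} applies.
\end{proof}

For example, $\phi=\chi_{B(0,1)}-2^{-n}\chi_{B(0,2)}$ has $\beta_k\sim2^{-k/2}$. So, for $p\le1$, it characterizes $H^p$ exactly when $p>2n/(2n+1)$.

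Among the classical spaces $H^p$ with $p\le1$, Theorem \ref{main} leaves out only non-radial kernels on $H^1$ with $n\ge2$. This case involves the homogeneous multipliers of $H^1$, which were studied in the plane by Daly and Phillips \cite{dp}.

\begin{theorem}\label{h1}
Let $n\ge2$.

{\rm(i)} For any $\phi\in\cs'$, the operator $S_\phi$ characterizes $H^1$ if and only if it is bounded on $H^1$ and $\phi$ is non-degenerate.

{\rm(ii)} There is a non-degenerate $\phi\in L^1$ such that $S_\phi\eta\in L^1$ but $S_\phi$ is not bounded on $H^1$.
\end{theorem}

\begin{proof}
(i) Let $S_\phi$ be bounded. For $g\in\cs_0$ we have $Tg\in L^1$. Also $Tg=(Tg)*g'$ when $g'\in\cs_0$ and $\wh{g'}=1$ on the support of $\wh g$, so $Tg$ is bounded. Thus Lemma \ref{l2} applies. If $\sigma(\xi_0)=0$, then \eqref{wave} and the continuity of translations in $L^1$ give $\|S_\phi f_j\|_{L^1}\to0$. So non-degeneracy is necessary.

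Let $\phi$ be non-degenerate. By \eqref{low}, $\mu(D)$ is bounded on $H^1$, and it suffices to prove the same for $\mu^{-1}(D)$. Let $X$ be the set of functions $a$ of mean zero, supported in $B(0,1)$, with $\|a\|_{L^2}\le1$. We claim that
$$\epsilon(L):=\sup_{a\in X}\int_{|x|>L}|\mu(D)a|\to0\quad\text{as }L\to\infty.$$
Otherwise there are $c>0$, functions $a_i\in X$ and disjoint annuli $E_i$ with $\int_{E_i}|\mu(D)a_i|\ge c$. Averaging over random signs then gives
$$cJ\le\mathbb E\Big\|\mu(D)\sum_{i\le J}\pm a_i\Big\|_{L^1}\ls\mathbb E\Big\|\sum_{i\le J}\pm a_i\Big\|_{L^2}\le J^{1/2}$$
for all $J$, which is impossible.

Let $\mu_0$ be the average of the rotations of $\mu$ against a smooth probability density on $SO(n)$ concentrated near the identity. Then $\mu_0$ is smooth away from $0$, and $\operatorname{Re}\mu_0\ge1$. Since $X$ is rotation invariant,
$$\|(\mu-\mu_0)(D)a\|_{L^1}\ls L^{n/2}\|\mu-\mu_0\|_{L^\infty}+\epsilon(L),\qquad a\in X.$$
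We make this small by choosing first $L$ and then the density. The operator $(\mu-\mu_0)(D)$ commutes with translations, dilations and Riesz transforms. By the atomic and the Riesz transform characterizations of $H^1$, we may thus assume that its norm on $H^1$ is at most $1/2$. By the Mikhlin-H\"ormander theorem on $H^1$ (see \cite{fs}), $\mu_0^{-l}(D)$ has norm $O(l^N)$. Hence $\mu^{-1}=\sum_{l\ge0}(\mu_0-\mu)^l\mu_0^{-l-1}$ is a multiplier of $H^1$.

(ii) Let $Y$ be the space of all $\phi$ with $\wh\phi$ supported in $\{1/2\le|\xi|\le2\}$ and $\|\phi\|_Y:=\|\phi\|_{L^1}+\|S_\phi\eta\|_{L^1}<\infty$. By Fatou's lemma, $Y$ is a Banach space on which each $\phi\mapsto\|S_\phi f\|_{L^1}$, $f\in\cs_0$, is lower semicontinuous. For $\phi\in Y$, the kernel $\phi+C\psi$ is non-degenerate when $C$ is large. So, if (ii) were false, $S_\phi$ would be bounded on $H^1$ for every $\phi\in Y$. The uniform boundedness principle would then give
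\begin{equation}\label{ub}
\|S_\phi f\|_{L^1}\ls\|\phi\|_Y\|f\|_{H^1},\qquad\phi\in Y,\ f\in\cs_0,
\end{equation}
with a constant independent of $\phi$.

Write $x=(x_1,x')$. Take $\gamma\in\cs(\mathbb R)$ and $v\in\cs(\mathbb R^{n-1})$ whose Fourier transforms are nonnegative, equal to $1$ on the ball of radius $1/8$, and supported in the ball of radius $1/4$. Fix a large $j_0$ and, for $J>2j_0$, put $L:=2\cdot4^J$,
$$\phi(x):=\gamma_L(x_1)e^{ix_2}v(x'),\qquad f(x):=\gamma(x_1)v(x')\sum_{j=j_0}^Je^{i4^jx_2}.$$
All constants below are independent of $J$. Only $t\sim1$ contributes to $S_\phi\eta$, so
$$S_\phi\eta(x)\ls L^{-1}(1+|x_1|/L+|x'|)^{-N}$$
and $\|\phi\|_Y\ls1$. The $j$-th term of $f$ contributes to $S_\psi f$ only for $t\sim4^{-j}$. Hence $S_\psi f\ls J^{1/2}\br\cdot^{-N}$ and $\|f\|_{H^1}\ls J^{1/2}$.

On the other hand, if $j_0\le j\le J$ and $1\le4^jt\le17/16$, a comparison of Fourier supports gives
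$$|\phi_t*f(x)|=|\gamma_{Lt}(x_1)v(x')|.$$
Since $\gamma(0)v(0)>0$, there is $c>0$ such that $S_\phi f(x)\gs4^j/L$ whenever $|x'|\le c$ and $c/2\le4^j|x_1|/L\le c$. These sets are disjoint and have measure $\sim4^{-j}L$. Thus $\|S_\phi f\|_{L^1}\gs J$, which contradicts \eqref{ub} for large $J$.
\end{proof}

\end{document}
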